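\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Pw}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\hot}{\mathfrak}
\newcommand{\cf}{\operatorname{cf}}

\title[Hurewicz spaces in the Hechler and Laver models]{Products of Hurewicz spaces in the Hechler and Laver models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the Hechler model the Hurewicz property is preserved by finite
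products of metrizable spaces. This statement is therefore consistent with
arbitrarily large continuum. The length $\kappa$ of the iteration has to be
regular with $\mu^\w<\kappa$ for all $\mu<\kappa$: every other cardinal of
uncountable cofinality gives two Hurewicz sets of reals with non-Menger product.
We also show that in the Hechler and Laver models Hurewicz sets of reals are
productively Scheepers, and finite products of countable $H$-separable spaces
are $H$-separable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\la\U_n:n\in\w\ra$ be a sequence of open covers of a topological space $X$.
A \emph{selection} is a sequence of finite families $\V_n\subset\U_n$. It
attaches to each $x\in X$ the set $I(x)=\{n:x\in\bigcup\V_n\}$. The space $X$ is
\emph{Hurewicz} if every sequence of open covers has a selection for which all
the sets $I(x)$ are cofinite. Three weaker properties are obtained by changing
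the last requirement. For the \emph{$U$-Menger} property, where $U$ is a free
ultrafilter on $\w$, all the $I(x)$ must belong to $U$. For the
\emph{Scheepers} property, any finitely many of them must have infinite
intersection. For the \emph{Menger} property, each of them must be infinite.
The first and the last of these four properties go back to \cite{Hur25,Hur27}.
All $\sigma$-compact spaces are Hurewicz, and in ZFC there are Hurewicz sets of
reals which are not $\sigma$-compact \cite{COC2}.

Products of such spaces can behave badly. Todor\v{c}evi\'c \cite{Tod95}
constructed in ZFC two Hurewicz spaces whose product is not Lindel\"of. Positive
results must therefore assume that the product is Lindel\"of, which is automatic
for metrizable factors. Even for sets of reals, CH yields a Hurewicz space with
non-Menger square \cite[Theorem~2.12]{COC2}, and so does Martin's Axiom
\cite{SchTsa02}.

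Repov\v{s} and Zdomskyy \cite{RZ17} proved that in the Laver model every
Lindel\"of product of two Hurewicz spaces is Menger. Their theorem has been
improved twice, in the same model. Zdomskyy \cite{Zdo20} showed that the product
is Hurewicz, and Repov\v{s} and Zdomskyy \cite{RZ25} showed that a Lindel\"of
product of a Hurewicz space and a Menger space is Menger. In the Miller model the
Menger property is preserved by finite products of metrizable spaces
\cite{Zdo18}, but the Hurewicz property is not \cite{RZ19}. All these positive
results come from fusion in countable support iterations, and so
$\hot c=\w_2$ in the resulting models. To our knowledge, the Laver model has
been the only known model in which the Hurewicz property is productive.

Our main theorem gives ccc models of this statement, with continuum as large as
desired. Its formulation uses two more notions. We call $X\subset2^\w$
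\emph{co-controlled} if every countable set disjoint from $X$ is disjoint from
some $F_\sigma$-set containing $X$. In Medini's terminology, see \cite{Zdo20},
the complement of $X$ is countably controlled. Hurewicz sets are co-controlled
by \cite[Theorem~5.7]{COC2}. A space is \emph{$H$-separable} if for every
sequence $\la D_n:n\in\w\ra$ of its dense subsets there are finite
$F_n\subset D_n$ such that each nonempty open set meets almost all $F_n$. Here
and below ``almost all'' means ``all but finitely many''.

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable regular cardinal such that $\mu^\w<\kappa$ for
all $\mu<\kappa$. The finite support iteration of Hechler forcing of length
$\kappa$ forces $\hot b=\hot c=\kappa$ together with the following statements.
\begin{enumerate}
\item A subset of $2^\w$ is Hurewicz if and only if it is co-controlled.
\item Let $\mathsf P$ be the Hurewicz, $U$-Menger, Scheepers, or Menger
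property. If $X$ is Hurewicz, $Y$ has $\mathsf P$, and $X\times Y$ is
Lindel\"of, then $X\times Y$ has $\mathsf P$. In particular, finite products of
metrizable Hurewicz spaces are Hurewicz.
\item Finite products of countable $H$-separable spaces are $H$-separable.
\end{enumerate}
\end{theorem}

The method also gives new information about the model used in \cite{RZ17}.

\begin{theorem}\label{main_laver}
Statements (1)--(3) hold in the Laver model.
\end{theorem}

In the Laver model, (1) and the Hurewicz and Menger cases of (2) are due to
\cite{Zdo20,RZ25}. For sets of reals the $U$-Menger case follows from
\cite{RZ25} and \cite{KSZ26}. The Scheepers case answers Problem~6.3 of
K{\l}ad\'z-Duda, Szewczak, and Zdomskyy \cite{KSZ26}, under the unavoidable
proviso that the product is Lindel\"of. Statement (3) answers a question of
Repov\v{s} and Zdomskyy \cite{RZ18}. Earlier, the product of two countable
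$H$-separable spaces was known to have in this model the weaker properties of
$M$-separability \cite{RZ18} and $mH$-separability \cite{BMZ23}.

The hypothesis on $\kappa$ in Theorem~\ref{main} is exact.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $\kappa$ be a cardinal of uncountable cofinality which does not
satisfy the hypothesis of Theorem~\ref{main}. The finite support iteration of
Hechler forcing of length $\kappa$ forces that there are Hurewicz
$X,Y\subset2^\w$ such that $X\times Y$ is not Menger.
\item[(ii)] If $\hot b$ is the successor of a cardinal of cofinality $\w$, then
some co-controlled subset of $2^\w$ is not Hurewicz.
\end{enumerate}
\end{theorem}

Under GCH, the uncountable regular cardinals left out by Theorem~\ref{main} are
precisely the successors of cardinals of cofinality $\w$. So we have determined
all the values of $\hot b$ compatible with statement (1). We do not know whether
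the productivity of the Hurewicz property itself is consistent with
$\hot b<\hot c$, or with $\hot c=\w_{\w+1}$. For the original conclusion of
\cite{RZ17} no such gap remains, because of the following much simpler fact.

\begin{theorem}\label{cohen}
Let $\theta$ be the continuum of the ground model, and add $\lambda>\theta$ Cohen
reals. In the extension every Hurewicz subset of $2^\w$ is a union of at most
$\theta$ compact sets, and every Lindel\"of product of finitely many Hurewicz
spaces is Scheepers, hence Menger.
\end{theorem}

Starting from GCH, we see that the conclusion of \cite{RZ17}, for any finite
number of factors, is consistent with every possible value of $\hot c$ other
than $\w_1$. By \cite{COC2} this exception is necessary.

The general plan of our proofs comes from \cite{MilTsa10,RZ17,Zdo20}: one
reflects a set of reals to an intermediate model and approximates its new points
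by old objects. The main new ingredient is Lemma~\ref{hechler}, a preservation
theorem for arbitrary ideals of compact sets, which takes the place of Laver's
analysis of names. It is in the tradition of the preservation results of
Baumgartner and Dordal \cite{BauDor85} and Dow \cite{Dow90}. Miller \cite{Mil05}
used a Hechler model earlier to obtain a Laver-like conclusion about
$\gamma$-sets.

We use standard facts about iterated forcing freely, and refer to \cite{Bla10}
for cardinal characteristics and the models named above.

\section{Proofs of Theorems~\ref{main} and \ref{main_laver}}

Both theorems will be derived from one structural property. A \emph{chain} is an
increasing sequence $\vec Z=\la Z_n:n\in\w\ra$ of closed subsets of $2^\w$. It is
a chain \emph{in $X$} if $Z_n\subset X$ for all $n$. A \emph{neighborhood} of
$\vec Z$ is a sequence $\la O_n:n\in\w\ra$ of clopen subsets of $2^\w$ with
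$Z_n\subset O_n$ for all $n$.

\begin{definition}
A set $X\subset2^\w$ is \emph{approximable} if, whenever a neighborhood
$\la O^{\vec Z}_n:n\in\w\ra$ is assigned to each chain $\vec Z$ in $X$, there is
a family $\mathsf Z$ of fewer than $\hot b$ chains in $X$ with the following
property: for every finite $F\subset X$ there is $\vec Z\in\mathsf Z$ such that
$F\subset O^{\vec Z}_n$ for almost all $n$.
\end{definition}

Closed subsets of $2^\w$ are identified with their trees and are reinterpreted in
larger models. Thus ``$C\in M$'' means that the tree of $C$ belongs to $M$.
Inclusions, finite unions, and countable intersections of closed sets are
absolute. An \emph{ideal} is a nonempty family of closed subsets of $2^\w$ which
is stable under finite unions and under taking closed subsets.

\begin{definition}
Let $N$ be a generic extension of $M$, let $\I\in M$ be an ideal in $M$, and let
$K\in N$ be a closed set.
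\begin{itemize}
\item A \emph{witness} for $K$ is a family $\LL\in M$ of closed sets, countable in
$M$ and disjoint from $\I$, such that every closed $C\in M$ containing $K$
contains a member of $\LL$. We call $K$ \emph{$\I$-small} if it has no witness.
\item A chain $\vec Z\in M$ \emph{captures} $K$ if for each of its neighborhoods
$\la O_n:n\in\w\ra\in M$ we have $K\subset O_n$ for almost all $n$. We call $K$
\emph{$\I$-captured} if it is captured by a chain from $M$ with all terms in
$\I$.
\end{itemize}
The extension $N$ is \emph{tame} over $M$ if, for every ideal $\I$ of $M$, all
$\I$-small closed sets of $N$ are $\I$-captured.
\end{definition}

If $\vec Z$ captures $K$, then so does every chain $\vec Z'\in M$ with
$Z_n\subset Z'_n$ for almost all $n$. Hence the $\I$-captured sets form an ideal.
Note also that if $N$ is a ccc extension of $M$, then countably many witnesses
are contained in a single family $\LL\in M$ which is countable in $M$ and
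disjoint from $\I$. This $\LL$ is a common witness for the corresponding sets.

Hechler forcing consists of the pairs $\la s,f\ra\in\w^{<\w}\times\w^\w$. We have
$\la t,g\ra\leq\la s,f\ra$ if $s\subset t$, $g\geq f$ everywhere, and
$t(i)\geq f(i)$ for $|s|\leq i<|t|$.

\begin{lemma}\label{hechler}
Every extension of $M$ by a finite support iteration of Hechler forcing is tame
over $M$.
\end{lemma}

\begin{proof}
The proof is by induction on the length. Length $0$ is trivial, since $\{K\}$ is
a witness for any closed $K\in M\setminus\I$. Steps 1 and 2 below handle the
successor stages, and Step 3 the limit ones.

\smallskip\noindent
\emph{Step 1. An extension by one Hechler real is tame.}
Let $G$ be the generic filter and suppose that $K=\dot K^G$ is $\I$-small. In
$M$, for $s,u\in\w^{<\w}$, let $\mathcal O_{s,u}$ be the family of all clopen $O$
such that $\la s,f\ra\Vdash\dot K\subset O$ for some $f\supset u$. This family is
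closed under finite intersections, because the maximum of two functions extending
$u$ extends $u$. Put $K_{s,u}=\bigcap\mathcal O_{s,u}$. By compactness, every
clopen set containing $K_{s,u}$ belongs to $\mathcal O_{s,u}$.

Let $\LL$ consist of those $K_{s,u}$ which are not in $\I$. Choose in $M$ a chain
$\vec Z$ with terms in $\I$ such that each of the remaining sets $K_{s,u}$ is
contained in some $Z_n$. Since $\LL$ is not a witness for $K$, there are a closed
$C\in M$ containing no member of $\LL$ and $p\in G$ forcing $\dot K\subset C$. If
$\la s,f\ra\leq p$ and $k\in\w$, then every clopen set containing $C$ belongs to
$\mathcal O_{s,f\uhr k}$. So $K_{s,f\uhr k}\subset C$, and therefore
$K_{s,f\uhr k}\in\I$.

We show that $p$ forces $\vec Z$ to capture $\dot K$. Working in $M$, fix a
neighborhood $\la O_n:n\in\w\ra$ of $\vec Z$ and $\la s,f\ra\leq p$. Choose
$n_0<n_1<\cdots$ with $K_{s,f\uhr k}\subset Z_{n_k}$. For each $k$ there is
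$f_k\supset f\uhr k$ such that
\[
\la s,f_k\ra\Vdash\dot K\subset\bigcap_{n_k\leq n<n_{k+1}}O_n .
\]
As $f_k(i)=f(i)$ for $k>i$, the pointwise supremum $g$ of all the $f_k$ belongs
to $\w^\w$, and $g\geq f$. The condition $\la s,g\ra\leq\la s,f\ra$ forces
$\dot K\subset O_n$ for all $n\geq n_0$. By density we are done.

\smallskip\noindent
\emph{Step 2. If $M'$ is a tame ccc extension of $M$ and $N$ is tame over $M'$,
then $N$ is tame over $M$.}
Let $\I$ be an ideal of $M$ and let $K\in N$ be $\I$-small. In $M'$, let $\I'$ be
the ideal of all closed sets which are $\I$-captured over $M$.

We claim that $K$ is $\I'$-small over $M'$. Let $\LL'\in M'$ be a countable family
of closed sets disjoint from $\I'$. Since $M'$ is tame over $M$, no member of
$\LL'$ is $\I$-small. So the members of $\LL'$ have a common witness $\LL\in M$.
As $K$ is $\I$-small, some closed $C\in M$ contains $K$ and no member of $\LL$.
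Then $C$ contains no member of $\LL'$ either, which proves the claim.

Consequently $K$ is captured over $M'$ by a chain $\la Z'_k:k\in\w\ra\in M'$ with
terms in $\I'$. By the ccc there is a sequence $\la\vec Z^j:j\in\w\ra\in M$ of
chains with terms in $\I$ such that each $Z'_k$ is captured over $M$ by one of
them. The chain given by $Z_n=\bigcup_{j\leq n}Z^j_n\in\I$ captures all the
$Z'_k$. Let $\la O_n:n\in\w\ra\in M$ be a neighborhood of this chain. In $M'$
choose $n_0<n_1<\cdots$ such that $Z'_k\subset O_n$ for all $n\geq n_k$. The sets
$O'_k=\bigcap_{n_k\leq n<n_{k+1}}O_n$ form a neighborhood of
$\la Z'_k:k\in\w\ra$ lying in $M'$. Hence $K\subset O'_k$ for almost all $k$, that
is, $K\subset O_n$ for almost all $n$.

\smallskip\noindent
\emph{Step 3. Limit stages.}
Let $G_\delta$ be generic for the iteration $\IP_\delta$, where $\delta$ is a
limit ordinal. Suppose that $M[G_\alpha]$ is tame over $M$ for all
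$\alpha<\delta$, and that $K=\dot K^{G_\delta}$ is $\I$-small. If
$\cf\delta>\w$, then $K$ belongs to some $M[G_\alpha]$ with $\alpha<\delta$, and
there is nothing to prove. Otherwise fix in $M$ an increasing sequence
$\la\delta_n:n\in\w\ra$ cofinal in $\delta$, and put
\[
K_n=\bigcap\{O: O\text{ is clopen and }
p\Vdash_{\IP_\delta}\dot K\subset O\text{ for some }p\in G_{\delta_n}\}.
\]
Then $K\subset K_n$ and $K_n\in M[G_{\delta_n}]$. If some $K_n$ is $\I$-small,
then it is $\I$-captured, and so is $K$.

Suppose that no $K_n$ is $\I$-small, and take a common witness $\LL$ for these
sets. Some closed $C\in M$ contains $K$ and no member of $\LL$. The inclusion
$\dot K\subset C$ is forced by some $p\in G_\delta$. Supports are finite, so
$p\in G_{\delta_n}$ for some $n$. Then $K_n\subset C$, contrary to the choice of
$\LL$.
\end{proof}

For Laver forcing we only need to capture points. The next lemma is a
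reformulation of the fusion arguments in \cite[Lemma~2.3]{Zdo20} and
\cite[Lemma~2.2]{RZ25}. It is not stated there in this form, so we give a proof.

\begin{lemma}\label{laver}
Let $M$ satisfy CH, and let $G$ be generic over $M$ for the countable support
iteration of Laver forcing of length $\w_2$. In $M$, let $\I$ be the ideal of all
closed subsets of some set $A\subset2^\w$. If $x\in2^\w\cap M[G]$ and $\{x\}$ is
$\I$-small, then $\{x\}$ is $\I$-captured.
\end{lemma}

\begin{proof}
For $E\subset2^\w$ write $[E]_n=\{y:y\uhr n=e\uhr n\text{ for some }e\in E\}$. By
a \emph{node} of a condition $p$ we mean an element $s$ of the tree $p(0)$
extending its stem. Its \emph{successors} are its immediate successors in $p(0)$.
The condition $p_s$ is obtained from $p$ by keeping only those elements of $p(0)$
which are comparable with $s$.

Let $\dot x$ be a name for $x$. By \cite[Lemma~14]{Lav76}, densely many conditions
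$p$ admit finite sets $U_s\subset2^\w$, indexed by the nodes of $p$, such that for
all $s$ and $n$,
\[
p_t\Vdash\dot x\in[U_s]_n\quad\text{for almost all successors $t$ of $s$.}
\]
Fix such a $p\in G$. The singletons of the points of $\bigcup_sU_s\setminus A$ do
not form a witness for $\{x\}$. So there are a closed $C\in M$ with
$C\cap U_s\subset A$ for all $s$, and $q\in G$ below $p$ forcing $\dot x\in C$.

Work in $M$. For a node $s$ of $q$, let $K_s$ be the intersection of all clopen
sets which $q_s$ forces to contain $\dot x$. Then $K_t\subset K_s\subset C$ for
$t\supset s$. Put $E_s=U_s\cap K_s\subset A$. For large $n$ we have
$K_s\cap[U_s]_n\subset[E_s]_n$. It follows that for all $s$ and $n$,
\begin{equation}\label{conv}
E_t\subset K_t\subset[E_s]_n\quad\text{for almost all successors $t$ of $s$ in $q$.}
\end{equation}
Hence the union $L_s$ of $E_s$ and of the sets $E_t$, for the successors $t$ of
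$s$, is a compact subset of $A$. Enumerate the nodes of $q$ as
$\la s_i:i\in\w\ra$ and put $Z_n=\bigcup_{i\leq n}L_{s_i}\in\I$.

We show that $q$ forces $\vec Z$ to capture $\{\dot x\}$. Fix a neighborhood
$\la O_n:n\in\w\ra$ of $\vec Z$ and a condition $r\leq q$. Let $s_m$ be the stem
of $r(0)$ and put $D=\bigcap_{n\geq m}O_n$, so that $E_{s_m}\subset D$. Suppose
that $s=s_i$ is a node of $r$ with $E_s\subset D$. For $n\geq i$, the set $O_n$
contains $E_t$ for every successor $t$ of $s$. For each of the finitely many $n$
with $m\leq n<i$, it contains $E_t$ for almost all $t$, by \eqref{conv}. Using
\eqref{conv} once more, we see that almost all successors $t$ of $s$ satisfy
\[
E_t\subset D\quad\text{and}\quad K_t\subset[D]_{|s|}.
\]
Prune $r(0)$ recursively from the stem, keeping only such successors. The
resulting condition forces $\dot x\in[D]_n$ for all $n$, and hence $\dot x\in D$.
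\end{proof}

Let $X\subset2^\w$ belong to a generic extension $N$ of $M$. We say that $M$
\emph{reflects} $X$ if the following conditions hold in $N$.
\begin{enumerate}
\item[(a)] $X\cap M\in M$.
\item[(b)] If $Q\in M$ is a subset of $2^\w\setminus X$ which is countable in $M$,
then $Q$ is disjoint from some $F_\sigma$-set coded in $M$ and containing $X$.
\item[(c)] If $C\in M$ is closed and $C\not\subset X$, then
$(C\cap M)\setminus X\neq\emptyset$.
\end{enumerate}
In this case let $\I_X\in M$ be the ideal of closed subsets of $X\cap M$, as
computed in $M$. By (c), its members are subsets of $X$ in $N$.

\begin{lemma}\label{small}
If $M$ reflects $X$, then $\{x\}$ is $\I_X$-small for every $x\in X$.
\end{lemma}

\begin{proof}
Let $\LL\in M$ be a countable family of closed sets disjoint from $\I_X$. In $M$,
pick in each member of $\LL$ a point outside $X\cap M$, and let $Q$ be the set of
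these points. By (b), there is a closed $C\in M$ with $x\in C$ and
$C\cap Q=\emptyset$. It contains no member of $\LL$.
\end{proof}

\begin{lemma}\label{approx}
In the models of Theorems~\ref{main} and \ref{main_laver}, every co-controlled
set $X\subset2^\w$ is approximable.
\end{lemma}

\begin{proof}
Let $\la\IP_\alpha:\alpha\leq\kappa\ra$ be the iteration in question, with
$\kappa=\w_2$ in the Laver case, and write $V_\alpha=V[G_\alpha]$. We recall some
standard facts. The poset $\IP_\kappa$ is $\kappa$-cc and forces
$\hot b=\hot c=\kappa\geq\w_2$. For $\alpha<\kappa$, the poset $\IP_\alpha$ forces
$\hot c<\kappa$; in the Hechler case this is where the hypothesis on $\kappa$ is
used. If $\cf\alpha>\w$, then every real of $V_\alpha$ belongs to some $V_\beta$
with $\beta<\alpha$. Finally, $V_\kappa$ is an extension of each $V_\alpha$,
$\alpha<\kappa$, by an iteration of the same kind; for Laver forcing see
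\cite[Lemma~11]{Lav76}.

Fix an assignment of neighborhoods to the chains in $X$. We claim that for some
$\alpha<\kappa$ the model $V_\alpha$ reflects $X$ and contains the neighborhood
assigned to each chain in $X$ lying in $V_\alpha$. Apart from (a), each of these
requirements asks that for every real of $V_\alpha$ a certain real of $V_\kappa$
belong to $V_\alpha$. So they hold for all $\alpha$ of cofinality $\w_1$ in some
club. For (a), fix a name $\dot X$ for $X$. In $V$, choose for each
$\beta<\kappa$ fewer than $\kappa$ many $\IP_\beta$-names representing all reals
of $V_\beta$. For each of them choose a maximal antichain deciding its membership
in $\dot X$. There is $h(\beta)<\kappa$ such that all these antichains lie in
$\IP_{h(\beta)}$. If $\alpha$ has cofinality $\w_1$ and is closed under $h$, then
$X\cap V_\alpha$ can be computed from $G_\alpha$. This proves the claim.

Let $\mathsf Z$ be the family of all chains in $V_\alpha$ with terms in $\I_X$.
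These are chains in $X$, and $|\mathsf Z|<\hot b$. By Lemma~\ref{small} and
Lemma~\ref{hechler} or \ref{laver}, each singleton in $X$ is $\I_X$-captured over
$V_\alpha$. Hence each finite $F\subset X$ is captured by some
$\vec Z\in\mathsf Z$. The neighborhood assigned to $\vec Z$ lies in $V_\alpha$, so
almost all of its terms contain $F$.
\end{proof}

The remaining arguments of this section are carried out in ZFC.

\begin{proposition}\label{product}
Let $X\subset2^\w$ be approximable, and let $Y$ be a space with one of the four
properties $\mathsf P$ listed in Theorem~\ref{main}. Then every sequence of
countable open covers of $X\times Y$ has a selection of the kind required by
$\mathsf P$.
\end{proposition}

\begin{proof}
Let $W^n_k$ be the union of the first $k$ members of the $n$th cover. Fix a chain
$\vec Z$ in $X$. Since $Z_n$ is compact, every $y\in Y$ has an open neighborhood
$B$ such that $(O\cap X)\times B\subset W^n_k$ for some $k$ and some clopen
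$O\supset Z_n$. For each $n$ these sets $B$ cover $Y$. Apply $\mathsf P$ to this
sequence of covers. Take the unions of the selected sets $B$, the intersections of
the corresponding sets $O$, and the maxima of the corresponding numbers $k$. We
obtain open sets $B^{\vec Z}_n\subset Y$, a neighborhood
$\la O^{\vec Z}_n:n\in\w\ra$ of $\vec Z$, and $g^{\vec Z}\in\w^\w$ such that
\[
(O^{\vec Z}_n\cap X)\times B^{\vec Z}_n\subset W^n_{g^{\vec Z}(n)}
\quad\text{for all }n,
\]
and the sets $J^{\vec Z}(y)=\{n:y\in B^{\vec Z}_n\}$, $y\in Y$, are as required by
$\mathsf P$.

Let $\mathsf Z$ be given by the approximability of $X$. Since
$|\mathsf Z|<\hot b$, there is $g\in\w^\w$ with $g^{\vec Z}\leq^*g$ for all
$\vec Z\in\mathsf Z$. Given finitely many points $\la x_i,y_i\ra\in X\times Y$,
choose $\vec Z\in\mathsf Z$ such that almost all $O^{\vec Z}_n$ contain all the
$x_i$. Then for every $i$,
\[
J^{\vec Z}(y_i)\subset^*\{n:\la x_i,y_i\ra\in W^n_{g(n)}\}.
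\]
So the selection determined by $g$ is as required, in each of the four cases.
\end{proof}

The last lemma allows us to pass from sets of reals to general spaces. It plays
the role that the semifilters have in \cite{RZ17}. For a countable set $S$ we
identify $\Pw(S)$ with a closed subspace of $2^\w$.

\begin{lemma}\label{upward}
Let $S$ be countable and let $\A\subset\Pw(S)$ be closed under supersets. Suppose
that whenever each of the sets $D_n\subset S$, $n\in\w$, meets all members of
$\A$, there are finite $F_n\subset D_n$ such that every member of $\A$ meets
almost all $F_n$. Then $\A$ is co-controlled.
\end{lemma}

\begin{proof}
Let $Q\subset\Pw(S)\setminus\A$ be countable and nonempty. List it as
$\la q_n:n\in\w\ra$, with each element repeated infinitely often. No member of
$\A$ is a subset of $q_n$, so the assumption applies to $D_n=S\setminus q_n$. The
set $\{a\subset S:a\cap F_n\neq\emptyset\text{ for almost all }n\}$ is $F_\sigma$,
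contains $\A$, and misses $Q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{main_laver}]
(1) A co-controlled set is approximable by Lemma~\ref{approx}. It is then
Hurewicz by Proposition~\ref{product}, applied to a one-point space $Y$. As noted
in the introduction, the converse holds in ZFC.

(2) Since $X\times Y$ is Lindel\"of, it suffices to consider covers of the form
$\{A_i\times B_i:i\in S_n\}$, where the $A_i$ and $B_i$ are open and the index
sets $S_n$ are countable and pairwise disjoint. Put $S=\bigcup_nS_n$ and
$e(x)=\{i\in S:x\in A_i\}$ for $x\in X$. Let
\[
\A=\{a\subset S:e(x)\subset a\text{ for some }x\in X\}.
\]
A set $D\subset S$ meets all members of $\A$ exactly when $\{A_i:i\in D\}$ covers
$X$. Since $X$ is Hurewicz, Lemma~\ref{upward} shows that $\A$ is co-controlled.
Hence $\A$ is approximable. Put $\hat A_i=\{a\in\A:i\in a\}$. For each $n$ the
family $\{\hat A_i\times B_i:i\in S_n\}$ is an open cover of $\A\times Y$, and
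Proposition~\ref{product} gives a selection from these covers. Now
$\la e(x),y\ra\in\hat A_i\times B_i$ if and only if
$\la x,y\ra\in A_i\times B_i$. So the same finite sets of indices give the
required selection for $X\times Y$.

(3) It is enough to consider two countable $H$-separable spaces $X$ and $Y$. Let
$\A_X\subset\Pw(X)$ consist of the sets with nonempty interior, and define $\A_Y$
likewise. A subset of $X$ meets all members of $\A_X$ exactly when it is dense. By
Lemma~\ref{upward} and (1), both $\A_X$ and $\A_Y$ are Hurewicz. By (2), so is
their product. If $D_n$ is dense in $X\times Y$, then the open sets
\[
\{\la a,b\ra\in\A_X\times\A_Y:d\in a\times b\},\qquad d\in D_n,
\]
cover $\A_X\times\A_Y$. A Hurewicz selection from these covers gives finite
$F_n\subset D_n$ such that each nonempty open rectangle meets almost all $F_n$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

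Recall that continuous images in $\w^\w$ of Hurewicz spaces are bounded, and those
of Menger spaces are not dominating, see \cite{Hur27,COC2}. We regard $\Pw(\w)$ as
a group under the symmetric difference $+$, and identify infinite subsets of $\w$
with their increasing enumerations. Obtaining a dominating set as a sum of two
sets is a familiar device, see, e.g., \cite{COC2,SzeTsa17}.

\begin{proof}[Proof of (i)]
Write $V_\alpha=V[G_\alpha]$, and let $d_\beta\in V_{\beta+1}$ be the Hechler real
added over $V_\beta$. Put
\[
e_\beta=\{d_\beta(0)+\dots+d_\beta(n)+n:n\in\w\}.
\]
Then $e_\beta(n)\geq d_\beta(n)$ for all $n$, and in particular
$e_\beta\notin V_\beta$.

By the assumption on $\kappa$ there is an infinite cardinal $\mu<\kappa$ with
$\mu^\w\geq\cf\kappa$. In $V_\mu$ we have $\hot c\geq\mu$, and hence
$\hot c\geq\mu^\w\geq\cf\kappa$. Fix in $V$ a cofinal set
$J\subset\kappa\setminus\mu$ of size $\cf\kappa$. Fix in $V_\mu$ a sequence
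$\la z_\beta:\beta\in J\ra$ of subsets of $\w$ which are pairwise different modulo
finite sets. For $i<2$ let $J_i=\{\beta\in J:d_\beta(0)\equiv i\pmod 2\}$. Since
conditions have finite supports, a density argument gives the following.
\begin{itemize}
\item[$(*)$] If $\gamma<\kappa$, then every infinite subset of $J\setminus\gamma$
belonging to $V_\gamma$ meets both $J_0$ and $J_1$.
\end{itemize}
In particular, $J_0$ is cofinal in $\kappa$. Define
\begin{align*}
X&=\{z_\beta:\beta\in J_0\},\\
Y&=\{z_\beta+a:\beta\in J_1,\ a\in[\w]^{<\w}\}\cup\{z_\beta+e_\beta:\beta\in J_0\}.
\end{align*}
All elements of $X+Y$ are infinite, by the choice of the $z_\beta$ and because no
$e_\beta$ with $\beta\in J$ belongs to $V_\mu$. Moreover, $X+Y$ contains the
dominating family $\{e_\beta:\beta\in J_0\}$. Therefore $X\times Y$ is not Menger.

It remains to show that $X$ and $Y$ are Hurewicz. Let $T$ be one of these sets.
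Let $W^n_0\subset W^n_1\subset\cdots$ be open subsets of $\Pw(\w)$ such that
$W^n=\bigcup_kW^n_k$ contains $T$ for every $n$. Choose
$\gamma\in[\mu,\kappa)$ such that $\la W^n_k:n,k\in\w\ra$ is coded in $V_\gamma$.
If $y\in T\cap V_\gamma$, then the function $n\mapsto\min\{k:y\in W^n_k\}$ belongs
to $V_\gamma$. Hence
\begin{equation}\label{bound}
y\in W^n_{d_\gamma(n)}\quad\text{for almost all }n.
\end{equation}
Since $X\subset V_\gamma$, this proves that $X$ is Hurewicz.

Now let $T=Y$. For each finite $a\subset\w$ and each $n$, the set
\[
\{\beta\in J\setminus\gamma:z_\beta+a\notin W^n\}
\]
belongs to $V_\gamma$ and misses $J_1$. By $(*)$ it is finite. As
$\cf\kappa>\w$, we may increase $\gamma$ so that
$z_\beta+[\w]^{<\w}\subset W^n$ for all $\beta\in J\setminus\gamma$ and all $n$.
We still have \eqref{bound} for $y\in Y\cap V_\gamma$.

Every other point of $Y$ has the form $y=z_\beta+e_\beta$ with $\beta\geq\gamma$.
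For fixed $n$ the compact sets
\[
P^n_m=z_\beta+\{a\subset\w:|a\cap m|\leq n\},\qquad m\in\w,
\]
decrease to $z_\beta+[\w]^{\leq n}\subset W^n$. So there is
$h\in\w^\w\cap V_\gamma$ with $P^n_{h(n)}\subset W^n_{h(n)}$ for all $n$. For
almost all $n$ we have $h(n)\leq d_\beta(n)\leq e_\beta(n)$ and
$h(n)\leq d_\gamma(n)$. For such $n$ we get $|e_\beta\cap h(n)|\leq n$, and thus
$y\in P^n_{h(n)}\subset W^n_{d_\gamma(n)}$. So \eqref{bound} holds for all
$y\in Y$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\hot b=\mu^+$, where $\cf\mu=\w$. We shall use twice that sets of size less
than $\hot b$ are Hurewicz, and hence co-controlled. First we find distinct points
$s_\alpha$, $\alpha<\hot b$, in a copy $K$ of the Cantor space such that every
countable $Q\subset K$ is contained in a $G_\delta$-set containing fewer than
$\hot b$ of them.

For $\mu=\w$ this is the classical fact that there is a $\lambda'$-set of size
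$\w_1$, see \cite[\S5]{Mil84}. Let $\mu>\w$. By Shelah's theorem
\cite[Chapter~II]{She94}, there are uncountable regular cardinals $\mu_n$
increasing to $\mu$ and a sequence $\la s_\alpha:\alpha<\mu^+\ra$ which is
increasing and cofinal in $\prod_n\mu_n$ modulo finite sets. Identify $\mu$ with a
subset $A$ of $2^\w$, so that the $s_\alpha$ become points of $K=(2^\w)^\w$. Given
a countable $Q\subset K$, let $Q_0\subset2^\w$ be the set of all coordinates of
its points. Since $A\setminus Q_0$ is co-controlled, there is a $G_\delta$-set
$R_0\supset Q_0$ with $R_0\cap A\subset Q_0$. The $G_\delta$-set $R_0^\w$ contains
$Q$. If $s_\alpha\in R_0^\w$, then $s_\alpha(n)\leq\sup(Q_0\cap\mu_n)<\mu_n$ for
all $n$. This happens for at most $\mu$ many $\alpha$.

Now take an unbounded family $\{h_\alpha:\alpha<\hot b\}\subset[\w]^\w$, and put
\[
X=\{\la s_\alpha,h_\alpha\ra:\alpha<\hot b\}\subset K\times\Pw(\w).
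\]
The second projection shows that $X$ is not Hurewicz. Let $Q$ be a countable
subset of $K\times\Pw(\w)$ disjoint from $X$. Choose a $G_\delta$-set
$R\subset K$ which contains the first projection of $Q$ and fewer than $\hot b$ of
the $s_\alpha$. The set $X\cap(R\times\Pw(\w))$ has size less than $\hot b$, so it
lies in an $F_\sigma$-set $F$ disjoint from $Q$. Then
$F\cup((K\setminus R)\times\Pw(\w))$ is an $F_\sigma$-set containing $X$ and
missing $Q$. Thus $X$ is co-controlled.
\end{proof}

\section{Proof of Theorem~\ref{cohen}}

Let $G$ be $\mathit{Fn}(\lambda,2)$-generic over $V$, and let $X\subset2^\w$ be
co-controlled in $V[G]$. Since $\theta^\w=\theta$, there are only $\theta$ nice
names for reals supported by a given subset of $\lambda$ of size $\theta$. Names
for reals and maximal antichains have countable supports. So, closing off in
$\w_1$ steps as in Lemma~\ref{approx}, we find in $V$ a set $E\subset\lambda$ of
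size $\theta$ such that $M=V[G\uhr E]$ reflects $X$.

Each $x\in X$ lies in an extension of $M$ by a single Cohen real. Let $\dot x$ be
a name for $x$ with respect to the corresponding countable poset. For a condition
$p$, let $K_p\in M$ be the intersection of all clopen sets which $p$ forces to
contain $\dot x$. By Lemma~\ref{small}, some closed $C\in M$ contains $x$ and none
of the sets $K_p$ outside $\I_X$. Take a condition $p$ in the generic filter
forcing $\dot x\in C$. Then $x\in K_p\subset C$, so $K_p\in\I_X$. Hence $X$ is the
union of the members of $\I_X$, and there are at most $\theta$ of them. This
proves the first assertion.

Let now $X_1,\dots,X_m$ be Hurewicz spaces with Lindel\"of product, and consider a
sequence of countable covers of the product by open boxes. Apply the construction
from the proof of Theorem~\ref{main}(2) to each factor. This reduces the problem
to a sequence of countable open covers of $\A_1\times\dots\times\A_m$, where the
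$\A_j$ are co-controlled. The latter product is the union of a family
$\mathcal K$ of at most $\theta$ compact sets, which we may take to be closed
under finite unions. For $K\in\mathcal K$ choose $g_K\in\w^\w$ such that the first
$g_K(n)$ members of the $n$th cover suffice to cover $K$. Since
$\theta<\lambda\leq\hot d$, there is $g\in\w^\w$ which exceeds each $g_K$
infinitely often. The selection determined by $g$ is as required by the Scheepers
property. \hfill$\Box$

\end{document}
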